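\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\QP}{{\it QP}}
\newcommand{\Dehn}{{\it Dehn}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\SL}{{\rm SL}_2(\Z)}
\newcommand{\e}{\varepsilon}

\title{Undecidability of symmetric positive factorizations and of equivariant fillability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
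We ask which symmetric mapping classes with a positive factorization are lifts of quasi-positive classes. In every sufficiently large degree we construct a cyclic branched covering of surfaces for which no algorithm answers this question. It follows from the same construction that no algorithm decides whether a finite cyclic action on a Stein fillable contact $3$-manifold extends to a Stein filling, or to a strong symplectic filling.
\end{abstract}

\maketitle

\section{Introduction}

For cyclic branched coverings of the disk, Etnyre and Van Horn-Morris \cite[Question 7.9]{EV} asked whether the answer to the next question is ``all of them''.

\begin{question}\label{q:main}
Which of the symmetric mapping classes that have a positive factorization are lifts of quasi-positive classes?
\end{question}

Ito and Kawamuro \cite{IK} showed that all of them are when there are two branch points, or when the degree is two and there are at most four branch points. They also found several sufficient conditions for other coverings of the disk. On the other hand, Liu and Shi \cite{LS} recently found $7$-braids which are not quasi-positive but whose lifts to the double and triple coverings have positive factorizations. One is therefore led to look for a criterion. We show that, once the base of the covering is allowed to have genus, there is no computable criterion.

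We first explain the terms of the question in this generality. Let $F$ be a compact connected oriented surface with non-empty boundary. Let $\pi:S\to F$ be a connected regular covering with deck group $G=\Z/k\Z$, branched over a finite set $P$. The \emph{color} of a branch point is the monodromy, in $G$, of a small counterclockwise loop around it.

A class $\phi\in\Mod(F,P)$ is \emph{liftable} if it has a lift which is the identity on $\partial S$. This lift $\Psi(\phi)\in\Mod(S)$ is called a \emph{symmetric} mapping class. It has a \emph{positive factorization} if it lies in the monoid $\Dehn^+(S)$ generated by the positive (right-handed) Dehn twists.

A class in $\Mod(F,P)$ is \emph{quasi-positive} if it is a product of positive Dehn twists about curves in $F\setminus P$ and positive half twists about arcs whose two ends have the same color. These classes form a monoid $\QP(F,P)$. If $F$ is a disk and there is one color, it is the usual monoid of quasi-positive braids. See \cite{H} for quasi-positivity in general open books.

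There are algorithms which recognize quasi-positive $3$-braids \cite{O1}, quasi-positive braids of exponent sum two \cite{O2}, and strongly quasi-positive links \cite{KR}. Braid groups do contain submonoids with undecidable membership problem (see \cite{GN}), but those submonoids are built for the purpose and are not defined by positivity.

\subsection{Motivation}
The open book $(S,\Psi(\phi))$ defines a closed contact $3$-manifold $M(\phi)$ on which $G$ acts by contactomorphisms. A positive factorization of $\Psi(\phi)$ gives a Stein filling \cite{AO,Gi,LP}, but this filling need not be symmetric. Ito and Kawamuro \cite[Section 1.1]{IK} raised the following question for branched coverings of the standard $3$-sphere, with the additional request that the quotient be the $4$-ball.

\begin{question}\label{q:filling}
When does a finite cyclic action on a Stein fillable contact $3$-manifold extend to a holomorphic action on some Stein filling?
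\end{question}

The examples in \cite{BW,LS} are Stein fillable coverings branched along transverse links which are not quasi-positive. So fillability upstairs does not give the expected symmetric filling. We will see that Question~\ref{q:filling} is undecidable as well.

\subsection{Main results}
Our main theorem realizes every recursively enumerable set by a one-parameter family of monodromies on a fixed surface.

\medskip\noindent
{\bf Theorem~\ref{thm:main}.} {\em
Let $\A$ be a recursively enumerable set of non-negative integers. There is an integer $r$ such that for every $k>r$ there are a $k$-fold cyclic branched covering $S\to F$ and liftable classes $\phi_0,\psi\in\Mod(F,P)$ with the following property. For every $N\geq0$ the class $\phi_N=\psi^N\phi_0$ satisfies $\Psi(\phi_N)\in\Dehn^+(S)$, and the following are equivalent.
\begin{enumerate}
\item $N\in\A$.
\item $\phi_N$ is quasi-positive.
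\item The $G$-action on $M(\phi_N)$ extends to a strong symplectic filling.
\end{enumerate}
If $k$ has at least $r$ distinct prime divisors, the data can be chosen so that these are also equivalent to:
\begin{enumerate}
\item[(4)] The $G$-action on $M(\phi_N)$ extends to a Stein filling.
\end{enumerate}}

\medskip\noindent
{\bf Corollary~\ref{cor:QP}.} {\em
For every sufficiently large $k$ there is a $k$-fold cyclic branched covering $S\to F$ for which no algorithm decides whether a symmetric mapping class, given together with a positive factorization, is the lift of a quasi-positive class.}

\medskip\noindent
{\bf Corollary~\ref{cor:filling}.} {\em
For every sufficiently large $k$, no algorithm decides whether a $\Z/k\Z$-action on a closed Stein fillable contact $3$-manifold extends to a strong symplectic filling. For every $k$ with sufficiently many distinct prime divisors, no algorithm decides whether it extends to a Stein filling.}

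\medskip
The last condition on $k$ holds on a set of density one. Our surfaces $F$ have positive genus and we use many colors. We do not settle the decision problem for coverings of the disk, for small $k$, or for fillability without a group action.

The proof goes through equations $g_1V_1+\dots+g_mV_m=0$, where the $V_a$ are given integer $2\times r$ matrices and the unknowns $g_a$ lie in $\SL$. Such equations encode Hilbert's tenth problem. Each column says that the branch link of one color is null-homologous in a filling of the quotient. The main point is that, for suitable braids on a torus, this homological condition already produces a quasi-positive factorization.

Several tools are borrowed. Positive mapping classes which exchange subsurfaces were used by Baykur and Van Horn-Morris \cite{BV} to build long factorizations. We pass from factorizations to complex curves by Rudolph's approximation method \cite{R}. The restriction on fillings is a homological version of the classification by Lisi, Van Horn-Morris and Wendl \cite{LVW}, which we derive directly from a theorem of McDuff \cite{Mc}. Symplectic quotients are resolved following Chen \cite{C}.

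\subsection{Organization of the paper}

Section~\ref{sec:books} collects facts on symmetric open books and gives a holomorphic model for them.

Section~\ref{sec:torus} turns a solution of a matrix equation into an inequality between braids on the torus.

Section~\ref{sec:suff} constructs the covering $S\to F$. It shows that such an inequality gives a quasi-positive factorization and an equivariant filling (Theorem~\ref{thm:suff}).

Section~\ref{sec:nec} recovers a solution from a factorization or from a filling (Theorem~\ref{thm:nec}).

Section~\ref{sec:main} contains the proofs of the main results.

\section{Symmetric open books}\label{sec:books}

Mapping classes and isotopies fix the boundary pointwise. Both maps and paths are composed from right to left. A \emph{braid} is a loop of configurations of the marked points, regarded as a mapping class by pushing. A positive half twist is a counterclockwise half turn, and its square is a \emph{full twist}. We write $T_C$ for the positive Dehn twist about $C$.

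Let $\chi:H_1(F\setminus P)\to G$ be the monodromy of $\pi$. A lift which is the identity on $\partial S$ is unique, so it commutes with $G$. If $S$ has negative Euler characteristic then $\Psi$ is injective. Indeed, by the Birman--Hilden theorem \cite{BH,MH} the kernel consists of products of boundary twists, and a non-trivial such product does not lift to the identity. We use the following facts on lifts.
\begin{itemize}
\item A class supported in a subsurface with connected boundary is liftable if it preserves the restriction of $\chi$ to that subsurface. In particular full twists are liftable.
\item $T_C^k$ is always liftable, and $T_C$ is liftable if $\chi(C)=0$. The lifts are products of positive twists about the components of $\pi^{-1}(C)$.
\item A half twist between two points of the same color, of order $d$, is liftable. On each component of the preimage of a disk around the arc, the lift is the product of the positive twists about a chain of $d-1$ curves \cite[Lemma 3.1]{HKP}.
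\end{itemize}

For liftable $\phi$, the group $G$ acts page by page on the open book $(S,\Psi(\phi))$. The Thurston--Winkelnkemper construction, applied to an invariant $1$-form on $S$, gives an invariant contact form supported by this open book. Any two such forms define equivariantly isotopic contact structures. Indeed, the usual proof of uniqueness \cite{Gi,E} adds to both forms a large multiple of a cut-off angular form, interpolates linearly and applies Gray's theorem, and each step is equivariant. We denote the resulting contact $G$-manifold by $M(\phi)$. It does not change when $\phi$ is conjugated by a liftable class.

\begin{definition}
The action on $M(\phi)$ \emph{extends to a Stein filling} (respectively, \emph{to a strong symplectic filling}) if $M(\phi)$ is equivariantly contactomorphic to the boundary of a Stein domain with a holomorphic $G$-action (respectively, of a strong filling with a symplectic $G$-action).
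\end{definition}

The first property implies the second, by averaging a plurisubharmonic function. The next lemma will identify the boundaries of our complex surfaces.

\begin{lemma}\label{lem:model}
Let $\Omega\subset\C$ be an open disk of radius greater than one centered at $0$. Let $\mathcal X$ be a normal complex surface with a holomorphic action of a finite group, and let $(t,s):\mathcal X\to\Omega\times\C$ be an invariant finite holomorphic map, unramified where $|s|\geq R$. Assume that along $\{|t|=1\}$ the surface $\mathcal X$ is smooth and $t$ is a submersion. Then there are $K>0$, $\e'>0$ and an invariant strictly plurisubharmonic function
\[ \Phi\geq |s|^2+K|t|^2 \quad\text{on } \{|t|<1+\e'\} \]
with the following properties.
\begin{enumerate}
\item $M=\{\Phi=K\}$ is a smooth regular level set, and $\arg t$ is an open book on $M$ supporting the complex tangencies.
\item An invariant flow which preserves $\arg t$ and stays in $\{\Phi\geq K\}$ identifies $M\setminus\{t=0\}$ with $\{|t|=1,\ |s|^2<K\}$.
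\end{enumerate}
In particular the page is $\{t=1,\ |s|\leq R\}$, and the monodromy is that of $t$ around the unit circle, with $s$ held fixed on the boundary.
\end{lemma}

\begin{proof}
The surface $\mathcal X$ is finite over a Stein manifold, so it has an invariant strictly plurisubharmonic function $\rho_1\geq0$. Let $\kappa$ be a cut-off function equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. Put $\rho=|s|^2+\eta\,\kappa(|s|)\rho_1$. The functions $t,s$ are local coordinates wherever $\kappa(|s|)\neq1$. Hence, for small $\e',\eta>0$, the function $\Phi=\rho+K|t|^2$ is strictly plurisubharmonic on $\{|t|<1+\e'\}$ for all $K\geq1$. We take $K$ large.

Let $v$ be the gradient of $\Phi$ for the metric $dd^c\Phi$. Up to a positive constant, its components in holomorphic coordinates satisfy $\sum_i v^i\Phi_{i\bar j}=\Phi_{\bar j}$. Where $|s|\geq R+1$ this gives $dt(v)=t$. On the rest of $M$ we have $|t|=1-O(1/K)$. That part of $M$ therefore lies in a fixed compact set covered by charts $(t,z)$ in which $\rho_{z\bar z}>0$. There the equations read
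\[ (K+\rho_{t\bar t})v^t+\rho_{z\bar t}v^z=Kt+\rho_{\bar t},\qquad
\rho_{t\bar z}v^t+\rho_{z\bar z}v^z=\rho_{\bar z}, \]
and they give $dt(v)=t+O(1/K)$. Near $\{t=0\}$ the hypersurface $M$ is a covering of a part of the ellipsoid $|s|^2+K|t|^2=K$. Thus $M$ is regular. Its Reeb field is a positive multiple of $Jv$, so it is positively tangent to the binding and increases $\arg t$ elsewhere. This proves (1).

Choose an invariant connection for $t$, defined where $|t|$ is close to $1$ or $|s|\geq R$, which holds $s$ fixed where $|s|\geq R$. The derivative of $\Phi$ along the lift of the unit radial field is $2K|t|$ where $|s|\geq R+1$. It is $2K|t|+O(1)$ where $|t|$ is close to $1$. So the flow of this lift has property (2).
\end{proof}

\section{Quasi-positive braids on the torus}\label{sec:torus}

Fix distinct non-zero elements $c_1,\dots,c_r$ which generate $G$. They will be the colors. Let $E=\C/(\Z+i\Z)$, drawn as the unit square, and let $\Sigma\subset E$ be the complement of an open disk of radius $1/20$ about $0$. Choose a set $Q$ in the interior of the square $\square=[\frac14,\frac34]^2$ with exactly $k$ points of each color, no two points lying on a common horizontal or vertical line.

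The colors of the points add up to zero. So there is a unique homomorphism $\chi:H_1(E\setminus Q)\to G$ which sends each meridian to its color and vanishes on $H_1(E\setminus\square)$. It defines branched coverings $\widetilde E\to E$ and $\widetilde\Sigma\to\Sigma$.

For color-preserving classes $x,y\in\Mod(\Sigma,Q)$ we write $x\geq y$ if $xy^{-1}$ is a product of positive full twists and of positive half twists between points of the same color. This set of generators is invariant under color-preserving conjugation. Hence $\geq$ is transitive, is preserved by multiplication on either side, and is reversed by inversion. We use the same notation for other base configurations.

Choose two points $p_j,q_j$ of color $c_j$. Let $A_j$ be the braid in which $p_j$ travels once to the right along its horizontal circle. Let $B_j$ be the braid in which $q_j$ travels once upward along its vertical circle. The $A_j$ commute with each other, and so do the $B_j$. Each of them has the form $T_CT_{C'}^{-1}$, where $C,C'$ are disjoint circles, so $A_j^k$ and $B_j^k$ are liftable. The next lemma rephrases standard relations of surface braid groups.

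\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $A_iB_j\geq B_jA_i$ and $A_i^{-1}B_j^{-1}\geq B_j^{-1}A_i^{-1}$ for all $i,j$.
\item Consider a configuration of colored points at distinct heights in a horizontal annulus in $\Sigma$. Let $a_p$ be the braid in which $p$ travels once to the right. If $p$ and $q$ have the same color and $q$ is lower than $p$, then $a_q\geq a_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $(u,v)\in[0,1]^2$ move $p_i$ to $p_i+u$ and $q_j$ to $q_j+\sqrt{-1}\,v$. There is exactly one collision. Near it the difference of the two points is a constant plus $u-\sqrt{-1}\,v$, which reverses orientation. So the boundary loop $(A_iB_j)^{-1}B_jA_i$ is a negative full twist. This is the first inequality, and inversion gives the second.

(2) Number the points from top to bottom. The map $z\mapsto e^{2\pi iz}$ preserves orientation. It turns $a_i$ into a counterclockwise turn of the $i$th point around the origin and the first $i-1$ points. Thus $a_{i+1}=\sigma_ia_i\sigma_i$, where $\sigma_i$ is the positive half twist about a monotone arc between the points $i$ and $i+1$. For $i<l$ put $w=\sigma_{l-1}\cdots\sigma_{i+1}$, $w'=\sigma_{i+1}\cdots\sigma_{l-1}$ and $\sigma=w\sigma_iw^{-1}$. Since $w$ commutes with $a_i$,
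\[ a_l=w\sigma_ia_i\sigma_iw'=\sigma\,a_i\,\sigma\,ww'. \]
Here $\sigma$ is a half twist between the points $i$ and $l$, and $ww'$ is a product of positive full twists.
\end{proof}

For an integer $2\times r$ matrix $V$ with columns $(x_j,y_j)$, define the pure braid
\[ \beta(V)=B_1^{y_1}\cdots B_r^{y_r}A_1^{x_1}\cdots A_r^{x_r}. \]
We say that $V$ has \emph{constant sign} if its entries are all non-negative or all non-positive.

\begin{lemma}\label{lem:shear}
Suppose that $V$ has constant sign and that $g\in\SL$ has non-negative entries. Then there is a liftable $x\in\Mod(\Sigma,Q)$ such that $x\beta(V)x^{-1}\geq\beta(gV)$.
\end{lemma}

\begin{proof}
The matrix $g$ is a product of copies of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. These two matrices preserve constant sign, so it is enough to treat them.

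Let $g$ be the first one. Let $\tau_+$ and $\tau_-$ be the Dehn twists about the horizontal circles at heights $1/8$ and $7/8$ which turn upward arcs to the right. They are liftable and commute with every $A_j$. In the braid $\tau_\pm B_j\tau_\pm^{-1}$ the point $q_j$ moves up until it reaches the twisting circle, travels once to the right, and then completes its vertical circle.

Replace the middle step by the one in which $q_j$ waits and $p_j$ travels once to the right. Only one of the two vertical steps crosses the horizontal circle of $p_j$, and the other commutes with the motion of $p_j$. So the new braid is $A_jB_j$ or $B_jA_j$. During the middle step, $q_j$ is lower than $p_j$ in the case of $\tau_+$ and higher in the case of $\tau_-$. By both parts of Lemma~\ref{lem:basic}, we get $\tau_+B_j\tau_+^{-1}\geq B_jA_j$ and $A_jB_j\geq\tau_-B_j\tau_-^{-1}$. That is,
\[ \tau_\pm B_j^{\pm1}\tau_\pm^{-1}\geq B_j^{\pm1}A_j^{\pm1}. \]
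Taking the sign to be that of $V$, we obtain
\[ \tau_\pm\beta(V)\tau_\pm^{-1}\ \geq\ \prod_j(B_j^{\pm1}A_j^{\pm1})^{|y_j|}\prod_jA_j^{x_j}. \]
All the exponents on the right have the same sign. By Lemma~\ref{lem:basic}\,(1), moving the letters $B_j^{\pm1}$ to the left can only decrease this word. The result is $\beta(gV)$.

For the second matrix use the twists about vertical circles which turn rightward arcs upward, with $\tau_+$ at abscissa $7/8$ and $\tau_-$ at abscissa $1/8$. They commute with every $B_j$. Rotated by a right angle, Lemma~\ref{lem:basic}\,(2) says that of two upward loops of the same color, the one on the right is larger. The same replacement gives $\tau_\pm A_j^{\pm1}\tau_\pm^{-1}\geq B_j^{\pm1}A_j^{\pm1}$, and we finish as before.
\end{proof}

\begin{proposition}\label{prop:braid}
Let $V_1,\dots,V_m$ be matrices, each of constant sign. Suppose that $\sum_ag_aV_a=0$ for some $g_a\in\SL$ with non-negative entries. Then there are liftable $x_a\in\Mod(\Sigma,Q)$ such that the braids $\gamma_a=x_a\beta(kV_a)x_a^{-1}$ satisfy $\gamma_m\cdots\gamma_1\geq1$.
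\end{proposition}

\begin{proof}
Let $H$ be the group generated by all $A_j^k$ and $B_j^k$. Its elements are liftable. For any two matrices $V,V'$ write $\beta(kV)=BA$ and $\beta(kV')=B'A'$, collecting the letters of each kind. Then $A'B'$ is conjugate in $H$ to $\beta(kV')$, and $BA\cdot A'B'$ is conjugate in $H$ to $B'BAA'=\beta(kV+kV')$. By induction, $1=\beta(k\sum_ag_aV_a)$ is a product of $H$-conjugates of $\beta(kg_mV_m),\dots,\beta(kg_1V_1)$, in this order. Now apply Lemma~\ref{lem:shear} to each factor.
\end{proof}

The number of twists in $\gamma_m\cdots\gamma_1$ depends on the solution, and not only on the $V_a$. This differs from the disk, where the exponent sum fixes the length of a quasi-positive factorization.

\section{Sufficient conditions for symmetric fillings}\label{sec:suff}

We now construct the surface $F$. It depends on an integer $m\geq2$.

Let $f:E\to\PP^1$ be a holomorphic map of degree two, with two distinct poles outside $\Sigma$ and no critical point in $Q$. By Riemann's existence theorem there is a rational function $h:\PP^1\to\PP^1$ of degree $m$ whose $2m-2$ critical values lie in $\{|t|<1/2\}$ and have monodromies
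\begin{equation}\label{eq:perm}
(1\,2),(1\,2),(1\,3),(1\,3),\dots,(1\,m),(1\,m)
\end{equation}
along a distinguished system of loops based at $1$. Its poles $w_1,\dots,w_m$ are simple. We number them according to the sheets over $\{|t|\geq1\}$.

Take small disjoint closed disks $D_2,D_2',\dots,D_m,D_m'$ of equal radius centered at the critical values. Choose $\e>0$ so that $\e|f|$ is less than this radius on $\Sigma$ and at the critical points of $f$. Put
\[ \Lambda=h^{-1}(\C),\qquad X=f^{-1}(\C)\times\Lambda,\qquad t(z,w)=\e f(z)+h(w),\qquad s(z,w)=f(z). \]
The map $(t,s):X\to\C^2$ is finite. With $R=3/\e$, it is unramified over $\{|t|\leq2,\ |s|\geq R\}$. The critical points of $t$ are the points where $df=dh=0$. They are non-degenerate and lie over the interiors of the small disks. Define
\[ F=\{t=1,\ |s|\leq R\},\qquad P=F\cap(Q\times\Lambda). \]
The surface $F$ is connected, because the fiber $t=1$ is a ramified double covering of $\Lambda$. Let $\pi:S\to F$ be the pull-back of $\widetilde E\to E$ by the projection $F\to E$. Let $\delta\in\Mod(F,P)$ be the monodromy of the pair $(X,Q\times\Lambda)$ around $|t|=1$.

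If $z\in\Sigma$ and $t$ is outside the interiors of the small disks, then the segment from $t$ to $t-\e f(z)$ contains no critical value of $h$. So the fiber over $t$ meets $\Sigma\times\Lambda$ in $m$ disjoint graphs over $\Sigma$, indexed by $h^{-1}(t)$. In particular $F$ contains disjoint copies $\Sigma_1,\dots,\Sigma_m$ of $\Sigma$, whose union contains $P$. Likewise $S$ contains disjoint copies $\widetilde\Sigma_1,\dots,\widetilde\Sigma_m$ of $\widetilde\Sigma$. For a mapping class $\gamma$ of $(\Sigma,Q)$ or of $\widetilde\Sigma$, let $\gamma^{(a)}$ be the same class supported in the $a$th copy.

\begin{lemma}\label{lem:swap}
We have $\delta=\mu_2\mu_2'\cdots\mu_m\mu_m'$, where each of $\mu_a$ and $\mu_a'$ has the following properties.
\begin{enumerate}
\item It is a product of positive Dehn twists about curves on which $\chi$ vanishes and of positive half twists between points of the same color. In particular it is liftable, and its lift is in $\Dehn^+(S)$.
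\item It exchanges $\Sigma_1$ and $\Sigma_a$, preserves the other copies of $\Sigma$, and commutes with their projections to $\Sigma$. Its lift acts in the same way on the copies of $\widetilde\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_a,\mu_a'$ be the monodromies around $D_a,D_a'$. Each critical point of $t$ contributes a positive Dehn twist. Its vanishing cycle is null-homotopic in $X\setminus(Q\times\Lambda)$, and $\chi$ extends over this space. For $q\in Q$, the curve $\{q\}\times\Lambda$ avoids the critical points of $t$, and it is simply tangent to a fiber at each critical point of $h$. Each tangency contributes a positive half twist between two points with the color of $q$. This proves (1).

Over the unit disk minus the small disks, we have $dh\neq0$ both on $\Sigma\times\Lambda$ and where $|s|\geq R$. So we may choose the parallel transport to hold $z$ fixed on these two regions. It then permutes the graphs as in \eqref{eq:perm}. On the preimage of $\Sigma\times\Lambda$, the lifted transport holds the coordinate in $\widetilde E$ fixed. This proves (2).
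\end{proof}

By (2), $\mu_a\mu_a'$ commutes with every $\gamma^{(b)}$, and
\[ \mu_a\cdot\gamma^{(1)}\mu_a'(\gamma^{(1)})^{-1}=\mu_a\mu_a'\,\gamma^{(a)}(\gamma^{(1)})^{-1}. \]
Multiplying these identities, we obtain for all $\gamma_1,\dots,\gamma_m\in\Mod(\Sigma,Q)$
\begin{equation}\label{eq:transfer}
\delta\,\gamma_1^{(1)}\cdots\gamma_m^{(m)}
=\Big(\prod_{a=2}^m\mu_a\cdot\gamma_a^{(1)}\mu_a'(\gamma_a^{(1)})^{-1}\Big)\,(\gamma_m\cdots\gamma_1)^{(1)}.
\end{equation}
The same formula holds in $\Mod(S)$, with the lifts of $\delta,\mu_a,\mu_a'$ and with arbitrary $\gamma_a\in\Mod(\widetilde\Sigma)$, symmetric or not.

In the rest of this section and in the next, $\beta_1,\dots,\beta_m$ are liftable pure braids on $(\Sigma,Q)$, and
\begin{equation}\label{eq:phi}
\phi=\delta\,\beta_1^{(1)}\cdots\beta_m^{(m)}\in\Mod(F,P).
\end{equation}

\begin{theorem}\label{thm:suff}
Suppose that there are liftable $x_a\in\Mod(\Sigma,Q)$ such that the braids $\gamma_a=x_a\beta_ax_a^{-1}$ satisfy $\gamma_m\cdots\gamma_1\geq1$. Then $\phi$ has a quasi-positive factorization all of whose factors are liftable, and the action on $M(\phi)$ extends to a strong symplectic filling. If the orders of $c_1,\dots,c_r$ are pairwise coprime, the action extends to a Stein filling.
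\end{theorem}

\begin{proof}
The liftable class $\prod_ax_a^{(a)}$ commutes with $\delta$. After conjugating by it, we may assume that $\phi$ is the left side of \eqref{eq:transfer}. The right side and Lemma~\ref{lem:swap} give the first assertion. To construct the filling we realize this factorization by a holomorphic family.

Let $\mathcal B$ be the set of tuples $(t,\mathfrak d_1,\dots,\mathfrak d_r)$, where $|t|<2$ and each $\mathfrak d_j$ is an effective divisor of degree $mk$ on the smooth part of the fiber of $X$ over $t$, supported in $\{|s|<R\}$. It is a fiber product of relative symmetric powers, and hence a complex manifold. Let $\Delta\subset\mathcal B$ be the closed set where the fiber is singular or $\sum_j\mathfrak d_j$ is not reduced. The colored set $P$ gives a base point in $\mathcal B\setminus\Delta$, and each loop at this point has a monodromy in $\Mod(F,P)$.

Write $\gamma_m\cdots\gamma_1$ as a product of half twists within a color and full twists between different colors. Each factor on the right of \eqref{eq:transfer} is then the monodromy around a holomorphic disk in $\mathcal B$, joined to the base point by a path in $\mathcal B\setminus\Delta$, as follows.
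\begin{itemize}
\item For $\mu_a$ and $\mu_a'$, use $D_a$ and $D_a'$ with the divisors cut out by $Q\times\Lambda$. Since $\gamma_a^{(1)}$ is a color-preserving braid, conjugation by it amounts to starting the path with a loop of divisors in the fixed fiber $F$.
\item For a half twist or a full twist, bring the two points close together along the arc in $F$. Then use the disk $\{\zeta^2=u\}$ or $\{\zeta=\pm u\}$, $|u|\leq1$, where $\zeta$ is a local coordinate on $F$.
\end{itemize}
Together these define a continuous map $\mathcal K\to\mathcal B$ which is holomorphic in the interior of $\mathcal K$. Here $\mathcal K\subset\C$ is a union of disjoint closed disks, joined by arcs to one point in the order of the factors.

The set $\C\setminus\mathcal K$ is connected. For such a compact set, a continuous map to any complex manifold which is holomorphic in the interior is a uniform limit of maps holomorphic near $\mathcal K$ \cite[Theorem 1.4]{F}. Take a close approximation. Restrict it to a thin Jordan neighborhood of $\mathcal K$ with analytic boundary, and apply the Riemann mapping theorem. We get a holomorphic map $\Omega\to\mathcal B$, where $\Omega$ is a disk of radius greater than one, whose monodromy around the unit circle is $\phi$.

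Let $X'\to\Omega$ be the pull-back of $X$, and let $C_j\subset X'$ be the curve swept out by $\mathfrak d_j$. Over the original disks the total space is smooth, each curve is smooth, and different curves meet only in transverse double points. These conditions are open, and uniform convergence of holomorphic maps implies convergence of derivatives in the interior. So they also hold for $X'$ and the $C_j$.

The group $H_1(X'\setminus\bigcup_jC_j)$ is the quotient of $H_1(F\setminus P)$ by the vanishing cycles and by the differences of the meridians exchanged by half twists. The map $\chi$ vanishes on these, by Lemma~\ref{lem:swap} and because the $\gamma_a$ are liftable. Thus $\chi$ defines a normal $G$-covering $\mathcal X\to X'$ branched along $\bigcup_jC_j$. By Lemma~\ref{lem:model}, $\mathcal X$ contains an invariant compact domain $\{\Phi\leq K\}$ with contact boundary $M(\phi)$.

The surface $\mathcal X$ can be singular only over the points of $C_i\cap C_j$. If the orders $d_i,d_j$ of $c_i,c_j$ are coprime, the covering there is $(u,v)\mapsto(u^{d_i},v^{d_j})$. So for pairwise coprime orders $\mathcal X$ is smooth, and the domain is the required Stein filling.

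In general take the minimal resolution of the domain. The action lifts to it. The resolution is projective and has a relatively ample divisor supported on the exceptional curves. Add to $dd^c\Phi$ a small multiple of a suitable invariant curvature form of this divisor, supported near those curves. The result is an invariant K\"ahler form which equals $dd^c\Phi$ near the boundary, and so it gives a strong filling.
\end{proof}

\section{Necessary conditions for symmetric fillings}\label{sec:nec}

For a pure braid $\beta$ on $(\Sigma,Q)$, let $[\beta]$ be the $2\times r$ matrix whose $j$th column is the total class in $H_1(E)=\Z^2$ of the strands of color $c_j$. For example $[\beta(V)]=V$.

\begin{theorem}\label{thm:nec}
Let $\phi$ be as in \eqref{eq:phi}. Suppose that $\phi$ is quasi-positive, or that the action on $M(\phi)$ extends to a strong symplectic filling. Then there are $g_1,\dots,g_m\in\SL$ such that $\sum_ag_a[\beta_a]=0$.
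\end{theorem}

\begin{proof}
Let $Y$ be the contact manifold supported by the open book $(F,\delta)$, with the marked points forgotten. Apply Lemma~\ref{lem:model} to $X$ over $\{|t|<2\}$, with the trivial group. It shows that $Y$ is the boundary of a domain $W_0=\{\Phi\leq K\}\subset X$. Put $Z=(E\times\PP^1)\setminus{\rm Int}\,W_0$. The interior of $Z$ contains the sphere $\Theta=\{o\}\times\PP^1$, where $o$ is a pole of $f$, and the tori $E_a=E\times\{w_a\}$. They satisfy
\[ \Theta\cdot\Theta=E_a\cdot E_a=0,\qquad \Theta\cdot E_a=1. \]
Let $\iota_a:E\to E_a$ be the obvious identification.

Once the marked points are forgotten, $\phi$ equals $\delta$. So $M(\phi)/G$ is $Y$, and the branch locus is the union of the closures of the braids $\beta_a$ in $\Sigma_a\times S^1$. Let $L_j$ be its part of color $c_j$. The flow of Lemma~\ref{lem:model}\,(2) moves $\Sigma_a\times S^1$, inside $Z$, to a component of $\{|t|=1\}\cap(\Sigma\times\PP^1)$. The set $\{|t|\geq1\}\cap(\Sigma\times\PP^1)$ lies in $Z$. It is a union of $m$ disk bundles over $\Sigma$, with sections $\Sigma\times\{w_a\}$. It follows that
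\begin{equation}\label{eq:link}
[L_j]=\sum_a(\iota_a)_*v_{a,j}\in H_1(Z),
\end{equation}
where $v_{a,j}$ is the $j$th column of $[\beta_a]$.

\begin{claim}\label{claim:filling}
There is a connected strong filling $W$ of $Y$ in which every $L_j$ is rationally null-homologous.
\end{claim}

\begin{claim}\label{claim:cap}
There is a K\"ahler form on $E\times\PP^1$ which equals $dd^c\Phi$ near $W_0$.
\end{claim}

We postpone the proofs of the two claims. By Claim~\ref{claim:cap}, $Z$ is a concave filling of $Y$ in which $\Theta$ and the $E_a$ are symplectic. After rescaling $W$ and inserting a piece of the symplectization of $Y$, we get a closed symplectic manifold $\widehat W=W\cup Z$.

McDuff \cite[Theorems 1.1 and 1.4]{Mc} proved that a closed connected symplectic $4$-manifold containing a symplectic sphere of square zero is a blow-up of an $S^2$-bundle over a closed surface, with the given sphere as a fiber. Let $p:\widehat W\to\Gamma$ be the projection to the base, and let $e_1,\dots,e_n$ be the exceptional classes. Each map $p\circ\iota_a:E\to\Gamma$ has degree $E_a\cdot\Theta=1$. So the genus $g(\Gamma)$ is at most one.

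The classes $e_i'=e_i-(e_i\cdot E_1)\Theta$ have square $-1$. They are orthogonal to each other, to $\Theta$ and to $E_1$, and together with $\Theta$ and $E_1$ they form a basis of $H_2(\widehat W)$. By adjunction, the first Chern class of $\widehat W$ takes the value $2$ on $\Theta$ and $0$ on $E_1$. It is characteristic, so it is dual to $2E_1+\sum_in_ie_i'$ with every $n_i$ odd. Computing its square in two ways gives
\[ 8(1-g(\Gamma))-n=-\sum_in_i^2\leq-n. \]
Hence $\Gamma$ is a torus.

In an oriented basis of $H_1(\Gamma)$, the maps $g_a=(p\circ\iota_a)_*$ lie in $\SL$. The group $H_1(\Gamma)$ is torsion free, so Claim~\ref{claim:filling} gives $p_*[L_j]=0$. By \eqref{eq:link} we get $\sum_ag_av_{a,j}=0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:filling}]
We treat the two hypotheses separately.

\smallskip\noindent
{\bf Case 1:} $\phi$ is quasi-positive.

A quasi-positive factorization defines a Lefschetz fibration over the disk with fiber $F$ and boundary $Y$. In it the points of color $c_j$ sweep out an oriented surface bounded by $L_j$. The first homology of the total space is $H_1(F)$ modulo the Dehn twist curves, and $H_1(F)\to H_1(Y)$ is onto. So $[L_j]\in H_1(Y)$ is an integral combination of these curves.

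Now forget $P$. Delete the twists which become trivial. Use the chain relation to replace each remaining twist about a null-homologous curve by positive twists about non-separating curves. We get a positive factorization of $\delta$ along homologically non-trivial curves, and its Lefschetz fibration $W$ is a Stein filling of $Y$ \cite{AO,Gi,LP}. All the original curves are null-homologous in $W$, and therefore so is $L_j$.

\smallskip\noindent
{\bf Case 2:} The action extends to a strong filling $\widetilde W$, which we may take to be connected.

Since $\phi$ is pure, we can represent it by a map which is the identity near $P$. We can then choose a Thurston--Winkelnkemper form $\alpha$ on $Y$ which equals $C\,d\vartheta+\varrho^2d\theta$ near the branch link. Here $\vartheta$ is the page angle and $(\varrho,\theta)$ are polar coordinates on the page. Near a component whose color has order $\ell$, write the covering $M(\phi)\to Y$ on each page as
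\begin{equation}\label{eq:cone}
(\varrho,\theta)\mapsto(\varrho/\sqrt\ell,\ \ell\theta).
\end{equation}
This map preserves $\varrho^2d\theta$. So $\alpha$ pulls back to a smooth invariant contact form $\widetilde\alpha$ supported by the lifted open book. Average the Liouville field of $\widetilde W$, rescale, and attach a piece of the symplectization. We may then assume that $\widetilde W$ has an invariant collar with symplectic form $d(e^u\widetilde\alpha)$.

The points of $\widetilde W$ with non-trivial stabilizer form a finite union of compact symplectic surfaces and isolated points. The pointwise stabilizer of one such connected surface is cyclic, say of order $\ell$. It has a unique generator which rotates the normal planes by $2\pi/\ell$. Along a boundary circle of the surface, this generator is the color of the circle. Therefore the surfaces with generator $c_j$ form a $2$-chain whose oriented boundary is the preimage of $L_j$. So $L_j$ is rationally null-homologous in $\widetilde W/G$.

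We resolve the quotient as in \cite{C}. At the finitely many points where the stabilizer jumps, take equivariant Darboux charts in which the stabilizer acts diagonally. By the equivariant symplectic neighborhood theorem, each of the surfaces has a neighborhood with a Hamiltonian circle action which rotates the normal planes. These actions can be chosen compatible with $G$ and standard in the charts and in the collar.

Apply \eqref{eq:cone} to the normal coordinate in circle-equivariant Darboux charts. Transition maps between such charts have the form $(z,w)\mapsto(a(z,|w|^2),\,b(z,|w|^2)w)$ with $|b|=1$, so they descend to smooth maps. At the special points apply \eqref{eq:cone} to both coordinates, with the orders of the pointwise stabilizers of the two axes. This makes $\widetilde W/G$ a symplectic orbifold with convex boundary $(Y,\alpha)$, whose only singularities are interior cones on lens spaces.

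Let $W$ be obtained by replacing small cones with their Hirzebruch--Jung resolutions. It is a strong filling of $Y$. Lens spaces are rational homology spheres, so $L_j$ is rationally null-homologous in the complement of the cones, and hence in $W$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:cap}]
Put $\Phi_0=|s|^2+K|t|^2$. Then $W_0\subset\{\Phi_0\leq K\}$, and $\Phi$ is strictly plurisubharmonic on $\{\Phi_0<K'\}$ for some $K'>K$. Let $D_\infty$ be the reduced divisor $(E\times\PP^1)\setminus X$. The divisor $3D_\infty$ is very ample. Let $f_1,\dots,f_n$ be a basis of its space of sections, viewed as functions on $X$. This space contains $1$, $s$ and $t$. So for $\eta>0$ the function
\[ u=\log\Big(1+\Phi_0+\eta\sum_i|f_i|^2\Big) \]
is an exhaustion of $X$, and $dd^cu$ extends to a K\"ahler form on $E\times\PP^1$.

Choose $\log(1+K)<b<b'<\log(1+K')$, and take $\eta$ so small that $W_0\subset\{u<b\}$. Let $\kappa$ be a cut-off function which equals $1$ near $\{u\leq b\}$ and is supported in $\{u<b'\}$. Let $\nu$ be a smooth convex function which vanishes on $(-\infty,b]$, has positive derivative on $(b,\infty)$, and is linear on $[b',\infty)$. For large $C$, the form $dd^c(\kappa\Phi+C\,\nu\circ u)$ is positive on $X$. It equals $dd^c\Phi$ near $W_0$, and it is a constant multiple of $dd^cu$ near $D_\infty$.
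\end{proof}

\section{Undecidability}\label{sec:main}

\begin{lemma}\label{lem:H10}
Let $\A$ be a recursively enumerable set of non-negative integers. There are $r,m_0\geq2$ and integer $2\times r$ matrices $V_1,\dots,V_{m_0}$, depending on $N\geq0$, with the following properties.
\begin{enumerate}
\item Each $V_a$ has constant sign. The $(2,1)$-entry of $V_1$ is $N$, and no other entry depends on $N$.
\item If $N\in\A$, then $\sum_ag_aV_a=0$ has a solution in matrices $g_a\in\SL$ with non-negative entries.
\item If $N\notin\A$, then it has no solution in $\SL$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is an integer polynomial equation with parameter $N$ which has an integer solution exactly when $N\in\A$. Replace each unknown by a difference of two unknowns. Rearrange the equation so that both sides have positive coefficients, and name all intermediate results. We obtain a system in unknowns $x_1,\dots,x_n$, consisting of $x_1=N$ and of equations of the forms
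\[ x_i=1,\qquad x_i+x_j=x_l,\qquad x_ix_j=x_l. \]
It has a non-negative integer solution if $N\in\A$, and no integer solution otherwise.

Let $e_1,e_2$ be the standard basis of $\Z^2$. Take unknowns $O,U_i,L_i,M_i\in\SL$, subject to
\[ U_ie_1=Oe_1,\quad L_ie_2=Oe_2,\quad M_ie_1=O(e_1+e_2),\quad M_ie_2+Oe_1=U_ie_2+L_ie_1. \]
All our equations will be invariant under multiplying every unknown on the left by one matrix, so we may assume that $O$ is the identity. The equations then say that
\[ U_i=\begin{pmatrix}1&y_i\\0&1\end{pmatrix},\qquad
L_i=\begin{pmatrix}1&0\\x_i&1\end{pmatrix},\qquad
M_i=\begin{pmatrix}1&y_i\\1&1+x_i\end{pmatrix} \]
for some integers $x_i,y_i$. The condition $\det M_i=1$ says that $y_i=x_i$.

The equations $x_1=N$, $x_i=1$ and $x_i+x_j=x_l$ are expressed by
\[ L_1e_1=O(e_1+Ne_2),\qquad L_ie_1=O(e_1+e_2),\qquad L_le_1+Oe_1=L_ie_1+L_je_1. \]
For each equation $x_ix_j=x_l$ take one more unknown $M$, subject to
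\[ Me_1=L_ie_1,\qquad Me_2+Oe_1=U_je_2+L_le_1. \]
Then $M=\left(\begin{smallmatrix}1&x_j\\x_i&1+x_l\end{smallmatrix}\right)$, and $\det M=1$ is the desired equation. If the $x_i$ are non-negative, so are the entries of all these matrices.

Finally give each unknown $g$ a twin $g'$. Replace $g$ by $g'$ on all left sides, and add the equations $g'e_1=ge_1$ and $g'e_2=ge_2$. Move every left side to the right, and list the $r$ vector equations as columns, beginning with the one that contains $N$. The coefficient matrix of an original unknown is non-negative, and that of a twin is non-positive. Let $V_1$ be the coefficient matrix of $O$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A$ be a recursively enumerable set of non-negative integers. There is an integer $r$ such that for every $k>r$ there are a $k$-fold cyclic branched covering $S\to F$ and liftable classes $\phi_0,\psi\in\Mod(F,P)$ with the following property. For every $N\geq0$ the class $\phi_N=\psi^N\phi_0$ satisfies $\Psi(\phi_N)\in\Dehn^+(S)$, and the following are equivalent.
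\begin{enumerate}
\item $N\in\A$.
\item $\phi_N$ is quasi-positive.
\item The $G$-action on $M(\phi_N)$ extends to a strong symplectic filling.
\end{enumerate}
If $k$ has at least $r$ distinct prime divisors, the data can be chosen so that these are also equivalent to:
\begin{enumerate}
\item[(4)] The $G$-action on $M(\phi_N)$ extends to a Stein filling.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r$ and $V_1,\dots,V_{m_0}$ from Lemma~\ref{lem:H10}. If $k$ has at least $r$ distinct prime divisors, write $k=k_1\cdots k_r$ with pairwise coprime factors $k_j>1$ and $k_1\geq3$, and put $c_j=k/k_j$. Otherwise put $c_j=j$. In both cases the $c_j$ are distinct and non-zero, they generate $G$, and $c_1$ has order at least three.

Put $\beta_a=\beta(kV_a)$ for $a\leq m_0$. The lifts of $A_j^k$ and $B_j^k$ to $\widetilde\Sigma$ are products of commuting positive and negative twists about preimages of horizontal or vertical circles. These curves are homologically non-trivial in $\widetilde E$, so they are non-separating. The parameter $N$ enters only through a factor $B_1^{kN}$ of $\beta_1$. Hence there is an integer $\ell$, independent of $N$, such that the lift of $\beta_{m_0}\cdots\beta_1$ is a product of positive twists and of $\ell$ factors
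\begin{equation}\label{eq:negative}
T_C^{-n},\qquad C\text{ non-separating},\quad 0\leq n\leq N+1.
\end{equation}

Let $m=m_0+\ell$, and let $\sigma$ be a positive half twist between $p_1$ and $q_1$. For $m_0<a\leq m$ put $\beta_a=\sigma^{2N+2}$, so that $\beta_a\geq1$ and $[\beta_a]=0$. Construct $S\to F$ as in Section~\ref{sec:suff}, and define $\phi_N$ by \eqref{eq:phi}. Then $\phi_N=\psi^N\phi_0$, where
\[ \psi=(B_1^k)^{(1)}\prod_{a>m_0}(\sigma^2)^{(a)}. \]

If $N\in\A$, then Lemma~\ref{lem:H10} and Proposition~\ref{prop:braid} show that the hypothesis of Theorem~\ref{thm:suff} holds. This gives (2) and (3), and also (4) in the case of coprime orders. Conversely, assume (2), (3) or (4). Theorem~\ref{thm:nec} gives $g_a\in\SL$ with $k\sum_{a\leq m_0}g_aV_a=0$, and so $N\in\A$.

It remains to prove that $\Psi(\phi_N)\in\Dehn^+(S)$ for every $N$. Here we use conjugations which are not symmetric. Since $c_1$ has order at least three, the lift of $\sigma$ is a product of positive twists about chains of at least two curves. Such curves are non-separating. Twists about non-separating curves are all conjugate in $\Mod(\widetilde\Sigma)$, and $\Dehn^+(\widetilde\Sigma)$ is invariant under conjugation. So for every non-separating curve $C'$ and every $0\leq n\leq N+1$, some conjugate of the lift of $\sigma^{2N+2}$ lies in $\Dehn^+(\widetilde\Sigma)\,T_{C'}^n$.

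Since $T_{u(C)}^n\cdot uT_C^{-n}v=uv$, multiplication on the left by $\ell$ such conjugates removes the factors \eqref{eq:negative} one at a time. Thus there are conjugates $\gamma_a\in\Mod(\widetilde\Sigma)$ of the lifts of the $\beta_a$ such that $\gamma_m\cdots\gamma_1\in\Dehn^+(\widetilde\Sigma)$. By Lemma~\ref{lem:swap} and formula \eqref{eq:transfer} in $\Mod(S)$, the class $\Psi(\delta)\prod_a\gamma_a^{(a)}$ lies in $\Dehn^+(S)$. This class is conjugate to $\Psi(\phi_N)$, because $\Psi(\delta)$ is the identity on every $\widetilde\Sigma_a$.
\end{proof}

In the two corollaries, a symmetric mapping class or an action is specified by a covering together with a word representing a liftable class.

\begin{corollary}\label{cor:QP}
For every sufficiently large $k$ there is a $k$-fold cyclic branched covering $S\to F$ for which no algorithm decides whether a symmetric mapping class, given together with a positive factorization, is the lift of a quasi-positive class.
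\end{corollary}

\begin{corollary}\label{cor:filling}
For every sufficiently large $k$, no algorithm decides whether a $\Z/k\Z$-action on a closed Stein fillable contact $3$-manifold extends to a strong symplectic filling. For every $k$ with sufficiently many distinct prime divisors, no algorithm decides whether it extends to a Stein filling.
\end{corollary}

\begin{proof}[Proof of Corollaries~\ref{cor:QP} and \ref{cor:filling}]
Apply Theorem~\ref{thm:main} to a recursively enumerable set $\A$ which is not recursive. A word for $\phi_N$ is computable from $N$. So is a positive factorization of $\Psi(\phi_N)$: one exists, and we can search for it using the solution of the word problem in $\Mod(S)$. Every $M(\phi_N)$ is Stein fillable. Since $\Psi$ is injective, $\Psi(\phi_N)$ is the lift of a quasi-positive class exactly when $\phi_N$ is quasi-positive. Hence each of the algorithms in question would decide membership in $\A$.
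\end{proof}

Arithmetic is already visible in the smallest case of the construction.

\begin{example}
Take any $k\geq2$, one color $c_1=1$, and $m=2$. Then $F$ has genus three and four boundary components, and there are $2k$ branch points. For positive integers $p,q$ consider
\[ \phi_{p,q}=\delta\,(B_1^{kq}A_1^{kp})^{(1)}\,(A_1^{-k})^{(2)}. \]
The associated equation is $g_1\binom pq=g_2\binom10$. It has no solution in $\SL$ unless $p$ and $q$ are coprime. If they are coprime, it has a solution in which $g_1$ is the identity and $g_2$ has non-negative entries. By Proposition~\ref{prop:braid} and Theorems~\ref{thm:suff} and \ref{thm:nec}, the class $\phi_{p,q}$ is quasi-positive if and only if $\gcd(p,q)=1$. The same condition decides whether the action on $M(\phi_{p,q})$ extends to a Stein filling.
\end{example}

\end{document}
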